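\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dM}{d_{\cM}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hv}{\hat{v}}
\newcommand{\bV}{\bar{V}_n}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\expmu}{\exp_{\mu(t)}}
\newcommand{\logmu}{\log_{\mu(t)}}
\newcommand{\sumin}{\sum_{i=1}^n}
\newcommand{\supn}[1]{\lVert #1\rVert_\infty}

\begin{document}

\begin{center}
{\Large\sc A Short Proof of the Central Limit Theorem\\[3pt]
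for Mean Functions on Riemannian Manifolds}

\bigskip
Claude. Autonomous unpublished manuscript

\medskip
Short title: Mean Functions on Riemannian Manifolds

\bigskip
{\bf ABSTRACT}
\end{center}

\noindent The asymptotic theory of Riemannian functional principal component
analysis rests on a central limit theorem of Dai and M\"uller for the sample
Fr\'echet mean function in the supremum norm. We give a short and elementary
proof of this theorem. In geodesic polar coordinates around the mean curve,
the squared distance obeys the Euclidean law of cosines up to one factor, known
as the hugging function. This factor extends continuously to radius zero, and
so is a continuous function on a compact set of times, directions and radii.
A single law of large numbers for it, followed by completing a square, shows
that the sample mean function is asymptotically linear in the log-mapped data,
uniformly in time. No preliminary consistency theorem, estimating equation,
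sample Hessian or entropy bound is needed. The root-$n$ rates for the
covariance function, eigenfunctions and scores follow.

\medskip
\noindent{\it Key words and phrases:} Central Limit Theorem, Fr\'echet Mean,
Functional Data Analysis, Hugging Function, Riemannian Manifold, Uniform
Convergence

\medskip
\noindent{\bf MSC2020 Subject Classification:} Primary 62R30; secondary 62R10,
60F17.

\section{Introduction}

Large sample theory for Fr\'echet means of points on a Riemannian manifold is
well established \citep{bp05,kl11,bl17}. For samples of trajectories there is
one mean for each time, and the theory has to hold uniformly in time.
\citet{dm18} obtained such a theory for closed submanifolds of Euclidean space.
Their central result, Theorem~1 of that paper, is a central limit theorem for
the sample mean function in the space of continuous functions, from which they
derive rates for the other components of Riemannian functional principal
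component analysis. Later work includes a version of the theory that needs no
ambient space \citep{ly19}, $C^1$ convergence of the sample mean curve in a
Gaussian model \citep{pblk25}, and limit theorems for diffusion means that are
uniform in the diffusion time \citep{cao26}.

The proof of \citet{dm18}, the simplest one known to us, follows the
fixed-time argument of \citet{bp05} and makes each step uniform. Uniform
consistency is established first, through asymptotic equicontinuity of the
sample criterion and separation of its minimum. The estimating equation is then
expanded in a chart, which calls for a second equicontinuity argument for the
sample Hessians and a bound on their values at intermediate points. Finally,
the entropy-based theorem of \citet{jm75} is applied to the gradients. Our goal
is to replace the consistency proof and the expansion by one identity, and the
last step by a variance calculation.

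The identity involves the hugging function of \citet{alp20} and
\citet{lprs23}, whose work is the closest to ours. They use lower bounds for
this function to obtain rates for barycenters in geodesic spaces, and our
inequality \eqref{eq:rate} is a version of an estimate in the proof of the
master theorem of \citet{lprs23}. What we add is the observation that, in polar
coordinates, the hugging function is continuous on a compact set that includes
both the time variable and the radius zero. Its expectation records uniqueness
of the mean at positive radii and the Hessian at radius zero. Therefore one law
of large numbers controls the global and the local behavior of the criterion at
once, and yields the limit law as well as the rate. The other ingredients are
classical. Comparing an estimator with the minimizer of an approximating
quadratic is a device of \citet{po85} and \citet{sh93}, and the two limit
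theorems for averages that we need are known \citep{je69,ha77}. We prove both
in a few lines.

Notation and the hugging function are introduced in Section~\ref{s:model}.
Section~\ref{s:theory} contains the uniform linearization
(Proposition~\ref{prop:lin}), the central limit theorem
(Theorem~\ref{thm:clt}), and the resulting rates (Corollary~\ref{cor:rates}).
The Appendix gives complete proofs, which use no result of \citet{dm18}.

\section{Mean functions for random trajectories on a Riemannian manifold}
\label{s:model}

\subsection{Preliminaries}

Let $\cM$ be a connected smooth $d$-dimensional manifold that is embedded as a
closed subset of $\bbR^{d_0}$ and carries the induced Riemannian metric. We
write $\dM$ for the geodesic distance and $\inj_p$ for the injectivity radius
at $p$, and regard $T_p\cM$ as a subspace of $\bbR^{d_0}$. Two standard facts
are used \citep{lee18,ka77}.
\begin{itemize}
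\item[(G1)] Closed bounded subsets of $\cM$ are compact, $\exp$ is smooth on the
whole tangent bundle, and for any $p,x\in\cM$ there is $v\in T_p\cM$ with
$\exp_p v=x$ and $|v|=\dM(p,x)$.
\item[(G2)] The set $\cO=\{(p,x):\dM(p,x)<\inj_p\}$ is open. On $\cO$ the maps
$\log_p x$ and $\dM^2(x,p)$ are smooth, $|\log_p x|=\dM(p,x)$, and
$\mathrm{grad}_p\,\dM^2(x,p)=-2\log_p x$.
\end{itemize}
Here $|\cdot|$ is the Euclidean or Frobenius norm. For a compact interval
$\cT$, the space $\cC_m(\cT)$ of continuous $\bbR^m$-valued functions carries
the supremum norm $\supn{\cdot}$. The Lipschitz constant of a curve $x$ in
$\cM$ or in $\bbR^m$ is $L(x)$, and $C$ denotes constants that depend on
neither $n$, $t$ nor the sample.

\subsection{Mean function and estimation}

Let $X_1,X_2,\dots$ be independent copies of an $\cM$-valued process $X(t)$,
$t\in\cT$. The mean $\mu(t)$ and the sample mean $\hmu(t)$ minimize,
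respectively,
\[
M(p,t)=E\,\dM^2(X(t),p),\qquad M_n(p,t)=\frac1n\sumin\dM^2(X_i(t),p)
\]
over $p\in\cM$. The log-mapped data are $V(t)=\logmu X(t)$ and
$V_i(t)=\logmu X_i(t)$, with average $\bV=n^{-1}\sumin V_i$. We let $A(t)$ be
the self-adjoint operator on $T_{\mu(t)}\cM$ given by one half of the Hessian
of $g_t(v)=M(\expmu v,t)$ at $v=0$.

\subsection{The hugging function in polar coordinates}

Let $(\mu(t),x)\in\cO$ and $\theta=(t,u,\rho)$, where $u\in T_{\mu(t)}\cM$ is a
unit vector and $\rho>0$. Define $q(x,\theta)$ by the law of cosines
\begin{equation}\label{eq:cos}
\dM^2\big(x,\expmu(\rho u)\big)
=\dM^2(x,\mu(t))-2\rho\,u^\top\logmu x+\rho^2q(x,\theta).
\end{equation}
When the geodesic from $\mu(t)$ to $\expmu(\rho u)$ is minimizing, $q$ is the
hugging function of \citet{lprs23}. It is identically $1$ in Euclidean space.
On spheres it can be negative, and only its expectation will be bounded away
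from zero.

\section{Theoretical properties of the sample mean function}\label{s:theory}

The description of $\cM$ above is assumption (A1) of \citet{dm18}. We keep
their labels for the assumptions on $X$.
\begin{itemize}
\item[(B1)] $X$ has continuous paths almost surely.
\item[(B2)] $M(\cdot,t)$ has a unique minimizer for every $t$. Almost surely,
the same is true of $M_n(\cdot,t)$.
\item[(B3)] There is $0<r<\inf_t\inj_{\mu(t)}$ such that, almost surely,
$\dM(X(t),\mu(t))\le r$ for all $t$.
\item[(B5)] $A(t)$ is positive definite for every $t$.
\item[(B6)] $E\,L(X)^2<\infty$ and $L(\mu)<\infty$.
\end{itemize}
Each of these is implied by the assumption with the same label in their paper.
Their separation condition (B4) is not used. For the sample part of (B2), see
also Remark~\ref{rmk:unique}.

The index set for our law of large numbers consists of the minimizing geodesics
of length at most $2r$ that start on the mean curve,
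\[
\Theta=\big\{(t,u,\rho):\ t\in\cT,\ u\in T_{\mu(t)}\cM,\ |u|=1,\
0\le\rho\le2r,\ \dM\big(\mu(t),\expmu(\rho u)\big)=\rho\big\}.
\]
Since $r<\inj_{\mu(t)}$, the last condition holds whenever $\rho\le r$.

\begin{Lemma}\label{lem:hug}
Assume (B1)--(B3) and (B5). Then $q$ extends to a continuous function on the
compact set $\{(x,\theta):\theta=(t,u,\rho)\in\Theta,\ \dM(x,\mu(t))\le r\}$.
The function $Q(\theta)=E\,q(X(t),\theta)$ is continuous, and
\[
EV(t)=0,\qquad Q(t,u,0)=u^\top A(t)u,\qquad c:=\min_\Theta Q>0 .
\]
\end{Lemma}

This leads directly to a linearization of the sample mean, which involves
neither a chart nor the Lipschitz condition (B6).

\begin{Proposition}\label{prop:lin}
Assume (B1)--(B3) and (B5). There are random variables $\delta_n$ such that,
almost surely, $\delta_n\to0$, $\supn{\bV}\to0$, and for all large $n$ and all
$t\in\cT$,
\begin{align}
\dM(\hmu(t),\mu(t))&\le 4c^{-1}|\bV(t)|,\label{eq:rate}\\
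\big|\logmu\hmu(t)-A(t)^{-1}\bV(t)\big|&\le\delta_n|\bV(t)|.\label{eq:lin}
\end{align}
\end{Proposition}

To state the central limit theorem, let $\tau:U\to\bbR^d$ be a smooth chart,
for instance $\tau=\log_{p_0}$ on a geodesic ball of radius less than
$\inj_{p_0}$ as in \citet{dm18}. Put $\nu(t)=\tau(\mu(t))$. Let $T(t)$ and
$H(t)$ be the gradient and the Hessian of $y\mapsto\dM^2(X(t),\tau^{-1}(y))$ at
$y=\nu(t)$, and set
\[
\Lambda(t)=E\,H(t),\qquad G_T(t,s)=E\big[T(t)T(s)^\top\big].
\]
(In the arXiv version of their paper the square is missing from the definition
of $T$. It is present in their proof, and is needed already for $\cM=\bbR$.) On
the event that $\hmu$ leaves $U$, whose probability tends to zero, we set
$\tau(\hmu)=0$.

\begin{Theorem}[\citealp{dm18}]\label{thm:clt}
Assume (B1)--(B3), (B5), (B6), and $\mu(t)\in U$ for all $t\in\cT$. Then
$\Lambda(t)$ is well defined and invertible, $G_T$ is well defined, and
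\[
\sqrt n\,[\tau(\hmu)-\tau(\mu)]\ \stackrel{L}{\longrightarrow}\ Z
\quad\text{in }\cC_d(\cT),
\]
where $Z$ is a centered Gaussian process with continuous paths and covariance
$\Lambda^{-1}(t)G_T(t,s)\Lambda^{-1}(s)$.
\end{Theorem}

\begin{Remark}
The original statement also requires $X(t)\in U$, which is not needed here.
Condition (B6) serves only to show that $\sqrt n\,\bV$ has a Gaussian limit in
$\cC_{d_0}(\cT)$, and any other condition to this effect may replace it. One
example is $E|V(t)-V(s)|^2\le C|t-s|^{1+\alpha}$ for some $\alpha>0$
\citep[Theorem~12.3]{bi68}.
\end{Remark}

\begin{Remark}\label{rmk:unique}
We read (B2) as giving one null set for all $t$, so that $\hmu$ is defined as a
curve. Nothing is lost by this. The proof of Proposition~\ref{prop:lin} applies
to every minimizer of $M_n(\cdot,t)$, and we verify at the end of the Appendix
that, even without the sample part of (B2), almost surely the minimizer is
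unique for all $t$ once $n$ is large. Theorem~\ref{thm:clt} then holds after
modifying $\hmu$ on events of vanishing probability.
\end{Remark}

The remaining root-$n$ rates of \citet{dm18} are consequences of
\eqref{eq:rate}. Let $G(t,s)=E[V(t)V(s)^\top]$,
$\hat V_i(t)=\log_{\hmu(t)}X_i(t)$ and
$\hat G(t,s)=n^{-1}\sumin\hat V_i(t)\hat V_i(s)^\top$. Denote the ordered
eigenpairs of the associated integral operators by $(\lambda_k,\phi_k)$ and
$(\hat\lambda_k,\hat\phi_k)$, with signs chosen so that
$\int\hat\phi_k^\top\phi_k\ge0$. The scores are $\xi_{ik}=\int V_i^\top\phi_k$
and $\hat\xi_{ik}=\int\hat V_i^\top\hat\phi_k$.

\begin{Corollary}\label{cor:rates}
Under (B1)--(B3), (B5) and (B6), the quantities
\[
\sup_t\dM(\hmu(t),\mu(t)),\quad \max_{i\le n}\supn{\hat V_i-V_i},\quad
\sup_{t,s}|\hat G(t,s)-G(t,s)|,\quad \sup_k|\hat\lambda_k-\lambda_k|
\]
are $O_p(n^{-1/2})$. For each simple eigenvalue $\lambda_k>0$ and each $i$, so
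are $\supn{\hat\phi_k-\phi_k}$, $|\hat\xi_{ik}-\xi_{ik}|$ and
$\supn{\hat\xi_{ik}\hat\phi_k-\xi_{ik}\phi_k}$.
\end{Corollary}

\section*{Appendix: Proofs}

We first note that $\mu$ and $\hmu$ are continuous. If a jointly continuous
function $F(p,z)$ has a unique minimizer $p(z)$ that is locally bounded in $z$,
then $p(z)$ is continuous, because every limit point of $p(z_j)$ as $z_j\to z$
minimizes $F(\cdot,z)$. This applies to $M$ with $z=t$: by (B1) and (B3), $\mu$
stays within $r$ of a continuous path, so $\mu$ and $X$ are bounded, and $M$ is
continuous by dominated convergence. It also applies to the sample criterion
with $z=(X_1(t),\dots,X_n(t))$, which shows that $\hmu$ is continuous and
measurable.

The pairs $(\mu(t),x)$ with $\dM(x,\mu(t))\le r$ thus form a compact subset of
the open set $\cO$. We can therefore fix $\rho_0\in(0,r]$ such that the compact
set
\[
\cK=\{(p,x):\ \dM(p,\mu(t))\le\rho_0\text{ and }\dM(x,\mu(t))\le r
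\text{ for some }t\in\cT\}
\]
lies in $\cO$. On $\cK$ the derivatives of $\dM^2$ are bounded, which justifies
all differentiations under the expectation, and $\log$ is Lipschitz.

\begin{proof}[Proof of Lemma~\ref{lem:hug}]
Both $\Theta$ and the set in the lemma are closed and bounded, since $\mu$ is
continuous. Continuity of $q$ where $\rho>0$ is clear from \eqref{eq:cos}. For
$\rho\le\rho_0$ the function $f(\rho)=\dM^2(x,\expmu(\rho u))$ is smooth,
$f''(\rho)$ is continuous in $(x,t,u,\rho)$, and $f'(0)=-2u^\top\logmu x$ by
(G2). Taylor's formula gives
\[
q(x,\theta)=\int_0^1(1-a)f''(a\rho)\,da,
\]
which extends $q$ continuously to $\rho=0$. In particular $q$ is bounded, and
$Q$ is continuous by dominated convergence. Taking expectations in
\eqref{eq:cos},
\[
0\le g_t(\rho u)-g_t(0)=-2\rho\,u^\top EV(t)+\rho^2Q(t,u,\rho).
\]
Dividing by $\rho$ and letting $\rho\downarrow0$ shows that
$u^\top EV(t)\le0$ for all $u$, so $EV(t)=0$. It follows that
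$Q(t,u,0)=u^\top A(t)u$, which is positive by (B5). For $\rho>0$ we have
$\expmu(\rho u)\ne\mu(t)$, so $Q>0$ by (B2). Compactness of $\Theta$ gives
$c>0$.
\end{proof}

The next two lemmas are the classical facts about averages mentioned in the
Introduction. In both, $F,F_1,F_2,\dots$ are i.i.d.\ continuous
$\bbR^m$-valued random functions that are bounded by a constant, and
$\bar F_n=n^{-1}\sumin F_i$.

\begin{Lemma}\label{lem:lln}
If the domain is a compact metric space, then $\supn{\bar F_n-EF}\to0$ almost
surely.
\end{Lemma}

\begin{proof}
Let $m_i(\delta)$ be the modulus of continuity of $F_i$, and $N$ a finite
$\delta$-net. Then
\[
\supn{\bar F_n-EF}\le\max_{N}|\bar F_n-EF|+\frac1n\sumin m_i(\delta)
+E\,m_1(\delta).
\]
By the strong law the right side tends to $2E\,m_1(\delta)$, which tends to
zero with $\delta$ by dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:clt}
If the domain is $\cT$, $EF=0$ and $E\,L(F)^2<\infty$, then
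$W_n=\sqrt n\,\bar F_n$ converges in law in $\cC_m(\cT)$ to a centered Gaussian
process with the covariance of $F$.
\end{Lemma}

\begin{proof}
The paths are absolutely continuous. For almost every $t$, the derivative
$F'(t)$ exists almost surely, satisfies $|F'(t)|\le L(F)$, and has mean zero by
dominated convergence. By independence and the Cauchy--Schwarz inequality,
\[
E\int_\cT|W_n'|^2=E\int_\cT|F'|^2\le|\cT|\,E\,L(F)^2,\qquad
|W_n(t)-W_n(s)|^2\le|t-s|\int_\cT|W_n'|^2 .
\]
Also $E|W_n(t_0)|^2=E|F(t_0)|^2$ at any fixed $t_0$. Markov's inequality and
the Arzel\`a--Ascoli theorem show that $(W_n)$ is tight, and the multivariate
central limit theorem identifies the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $Q_n(\theta)=n^{-1}\sumin q(X_i(t),\theta)$. Lemma~\ref{lem:lln}, applied
to $\theta\mapsto(q(X(t),\theta),V(t))$ on $\Theta$, gives almost surely
\[
\epsilon_n:=\max_\Theta|Q_n-Q|\to0,\qquad b_n:=4c^{-1}\supn{\bV}\to0 .
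\]
Since $Q$ is uniformly continuous, also
\[
\eta_n:=\epsilon_n+\max_{\theta\in\Theta,\ \rho\le b_n}
|Q(t,u,\rho)-Q(t,u,0)|\to0 .
\]
The rest is deterministic. Take $n$ so large that $\epsilon_n\le c/2$ and
$b_n\le r$, and fix $t$. For $v=\rho u$ with $(t,u,\rho)\in\Theta$, averaging
\eqref{eq:cos} gives
\begin{equation}\label{eq:D}
D(v):=M_n(\expmu v,t)-M_n(\mu(t),t)=-2v^\top\bV(t)+|v|^2Q_n(t,u,\rho).
\end{equation}

A point at distance more than $2r$ from $\mu(t)$ is farther from every $X_i(t)$
than $\mu(t)$ is, so it cannot minimize $M_n(\cdot,t)$. By (G1), then,
$\hmu(t)=\expmu\hv$ for some $\hv=\rho u$ with $(t,u,\rho)\in\Theta$. From
$D(\hv)\le0$ and $Q_n\ge c/2$ we get
\[
\dM(\hmu(t),\mu(t))=|\hv|\le4c^{-1}|\bV(t)|\le b_n .
\]
This is \eqref{eq:rate}, and it shows that $\hv=\logmu\hmu(t)$.

Now let $w=A(t)^{-1}\bV(t)$. The eigenvalues of $A(t)$ are at least $c$, so
$|w|\le c^{-1}|\bV(t)|\le b_n$. For $|v|\le b_n$ we have
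$|Q_n(t,u,\rho)-u^\top A(t)u|\le\eta_n$, and completing the square in
\eqref{eq:D} gives
\[
D(v)=(v-w)^\top A(t)(v-w)-w^\top A(t)w+R(v),\qquad |R(v)|\le\eta_n|v|^2 .
\]
Hence $D(\hv)\le D(w)$ implies
\[
c\,|\hv-w|^2\le\eta_n\big(|\hv|^2+|w|^2\big)\le17c^{-2}\eta_n|\bV(t)|^2,
\]
which is \eqref{eq:lin} with $\delta_n=(17\eta_n/c^3)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Since $\log$ is Lipschitz on $\cK$, we have $L(V)\le C[L(X)+L(\mu)]$. By (B6)
and Lemma~\ref{lem:clt}, $\sqrt n\,\bV$ converges in law to a centered Gaussian
process $W$ with covariance $E[V(t)V(s)^\top]$.

It remains to pass to the chart. Let $B(t)$ be the derivative of $\tau^{-1}$ at
$\nu(t)$. It is a $d_0\times d$ matrix, continuous in $t$, that maps $\bbR^d$
bijectively onto $T_{\mu(t)}\cM$; we write $B(t)^{-1}$ for the inverse map.
Because $(\mu(t),X(t))\in\cK$, the processes $T$ and $H$ are well defined,
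bounded and continuous, so $\Lambda$ is continuous. Moreover, $\Lambda(t)$ is
the Hessian of $g_t\circ\logmu\circ\,\tau^{-1}$ at $\nu(t)$, and the gradient
of $g_t$ vanishes at $0$. The chain rule and (G2) therefore give
\[
T(t)=-2B(t)^\top V(t),\qquad \Lambda(t)=2B(t)^\top A(t)B(t).
\]
Thus $\Lambda(t)$ is positive definite. The matrix
$\Gamma(t)=2\Lambda^{-1}(t)B(t)^\top$ is continuous in $t$, agrees with
$B(t)^{-1}A(t)^{-1}$ on $T_{\mu(t)}\cM$, and satisfies
$\Gamma V=-\Lambda^{-1}T$.

As $\mu(\cT)$ is a compact subset of $U$, for small $|v|$ we have
$\expmu v\in U$ and $\tau(\expmu v)=\nu(t)+B(t)^{-1}v+O(|v|^2)$, uniformly in
$t$. Take $v=\logmu\hmu(t)$. By Proposition~\ref{prop:lin}, almost surely for
all large $n$,
\[
\supn{\sqrt n\,[\tau(\hmu)-\nu]-\Gamma\sqrt n\,\bV}
\le C\big(\delta_n+\supn{\bV}\big)\supn{\sqrt n\,\bV}.
\]
The right side is $o_p(1)O_p(1)$. By Slutsky's lemma,
$\sqrt n\,[\tau(\hmu)-\nu]$ converges in law to $Z=\Gamma W$. This centered
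Gaussian process has the covariance of $\Gamma V=-\Lambda^{-1}T$, which is
$\Lambda^{-1}(t)G_T(t,s)\Lambda^{-1}(s)$.
\end{proof}

This completes the proof of the central limit theorem. The two remaining
arguments concern the supplementary statements only.

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
The first rate follows from \eqref{eq:rate} and Lemma~\ref{lem:clt}, and the
second because $\log$ is Lipschitz on $\cK$. As $|V_i|\le r$, the kernel
$\hat G$ is then uniformly within $O_p(n^{-1/2})$ of
$\tilde G(t,s)=n^{-1}\sumin V_i(t)V_i(s)^\top$.

Let $f_i(t,s)$ be a fixed entry of $V_i(t)V_i(s)^\top$. This function and its
first partial derivatives are bounded by $N_i=r^2+rL(V_i)$, and
$EN_i^2<\infty$. With independent random signs $\sigma_i$, put
$S=n^{-1/2}\sumin\sigma_if_i$. Morrey's inequality on the square
\citep[Theorem~4.12]{af03} states that
$\supn{S}^4\le C\int_{\cT^2}[S^4+(\partial_tS)^4+(\partial_sS)^4]$. Since
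$E_\sigma(\sum_i\sigma_ia_i)^4\le3(\sum_ia_i^2)^2$ for real $a_i$, we obtain
$E_\sigma\supn{S}\le C(n^{-1}\sumin N_i^2)^{1/2}$. By symmetrization
\citep[Lemma~2.3.1]{vw96},
\[
E\Big\lVert n^{-1/2}\sumin(f_i-Ef_i)\Big\rVert_\infty
\le2E\supn{S}\le C(EN_1^2)^{1/2},
\]
which gives the rate for $\tilde G-G$ and hence for $\hat G-G$.

The last step is the usual perturbation argument, as in \citet{dm18}. In terms
of the operator norm, $|\hat\lambda_k-\lambda_k|\le\|\hat G-G\|_{\rm op}$, and
for simple $\lambda_k>0$ also
$\|\hat\phi_k-\phi_k\|_{L^2}\le C_k\|\hat G-G\|_{\rm op}$
\citep[Lemmas~4.2 and~4.3]{bo00}. Subtracting
$\phi_k(t)=\lambda_k^{-1}\int G(t,s)\phi_k(s)\,ds$ from its sample version
turns the $L^2$ rate into a uniform one. The rates involving scores follow from
the Cauchy--Schwarz and triangle inequalities.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rmk:unique}]
Apply Lemma~\ref{lem:lln} to
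$\partial_a^2\,\dM^2(X(t),\expmu(v+au))|_{a=0}$, indexed by $t\in\cT$ and
tangent vectors $u,v$ at $\mu(t)$ with $|u|=1$ and $|v|\le\rho_0$. Its
expectation is continuous and is at least $2c$ at $v=0$, hence at least $c$ for
$|v|\le\rho_1$, for some $\rho_1>0$. So almost surely, for all large $n$ and
all $t$, the function $v\mapsto M_n(\expmu v,t)$ is strictly convex on the ball
$|v|\le\rho_1$. Minimizers of $M_n(\cdot,t)$ exist by (G1), and by
\eqref{eq:rate} they all come from this ball once $n$ is large. There is
therefore exactly one.
\end{proof}

\end{document}
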